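\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newproof{proof}{Proof}

\newcommand{\computationproblem}[3]{
  \begin{center}
  \fbox{\begin{tabular}{rp{10.5cm}}
  {\bf Problem:}&#1\\ {\bf Input:}&#2\\ {\bf Output:}&#3
  \end{tabular}}
  \end{center}}

\def\cNP{\textsf{NP}}
\def\wc{\textsc{PmtnCompletion}}
\def\wt{\textsc{Tardiness}}
\def\touch{\textsc{Touching}}
\def\out{\mathrm{out}}

\begin{document}

\title{Hardness of Weighted Scheduling of Equal-Length Jobs on a Single Machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many scheduling problems with release dates become polynomially solvable when all jobs have the same
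length $p$. For two basic single-machine objectives, it has long been open whether this happens. In
this paper, we show that both problems are \cNP-hard.

The first is minimizing the total weighted completion time with preemption,
$1|r_j,p_j=p,\mathrm{pmtn}|\sum w_jC_j$. We encode a unit interval representation in the logarithms
of the weights, so that optimal schedules correspond to the ways of resolving its touching pairs. A
small perturbation of the instance then makes the best resolution hard to find.

The second is minimizing the total weighted tardiness without preemption,
$1|r_j,p_j=p|\sum w_jT_j$. We prove that it is strongly \cNP-hard for every fixed $p\ge2$. This is
best possible, since $p=1$ gives an assignment problem.
\end{abstract}

\begin{keyword}
scheduling\sep equal processing times\sep preemption\sep weighted completion time\sep
weighted tardiness\sep unit interval representation\sep NP-completeness
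\end{keyword}

\maketitle

\section{Introduction}

Scheduling jobs with release dates on one machine is among the oldest topics of combinatorial
optimization, and for jobs of arbitrary lengths most objectives are hard. This includes the total
weighted tardiness~\cite{lrb}, and the total weighted completion time even if jobs may be
preempted~\cite{lllr}. Jobs of equal length behave much better. Feasibility with deadlines can be
tested in polynomial time~\cite{gjst}. Baptiste gave polynomial-time algorithms for the weighted
number of late jobs, with or without preemption~\cite{bap99}, and for the weighted completion time
and the unweighted tardiness without preemption~\cite{bap00}. Tian et al.~\cite{tnc} solved the
unweighted tardiness with preemption. For overviews, see~\cite{tennotes,kw}.

Two problems resisted these methods:
$$1|r_j,p_j=p,\mathrm{pmtn}|\textstyle\sum w_jC_j\qquad\text{and}\qquad 1|r_j,p_j=p|\sum w_jT_j.$$
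They are the minimal open single-machine problems in the complexity tables of Brucker and
Knust~\cite{bk}. For the first one, there is an exact algorithm without a polynomial bound on its
running time~\cite{fg}. For the second one, van den Akker et al.~\cite{adh} solve several special
cases by linear programming, and Gafarov et al.~\cite{glw} study properties of optimal schedules. The
closest hardness results known to us need either two different job lengths~\cite{ew}, or a number of
machines that is part of the input~\cite{ly,hm}.

In this paper, we settle both problems. They are related to the work of Klav\'{\i}k et
al.~\cite{kkorssv} on unit interval representations with bounded positions. A non-preemptive
schedule of equal-length jobs is essentially such a representation of an edgeless graph. Our proofs parallel
one idea from that work and use two others. First, a representation can be built in two steps: a coarse grid decides
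everything except for the \emph{touching pairs} of intervals, and much finer shifts then decide these
pairs. Second, a position consists of an integer part and a point of the \emph{position cycle}. We
use these as two coordinates to draw a planar graph on the line. Third, intervals with fixed
positions cut the line into gaps, which is the basis of their hardness proof.

\subsection{Schedules and Problems Considered}

Each job $j$ has a \emph{release date} $r_j$, a positive \emph{weight} $w_j$, and needs $p$ units of
processing. The machine runs at most one job at a time, and never runs a job before its release
date. In a \emph{non-preemptive} schedule, each job gets one interval of length $p$. In a
\emph{preemptive} schedule, it gets finitely many intervals of total length $p$. We denote the
completion time of $j$ by $C_j$. If $j$ has a \emph{due date} $d_j$, its \emph{tardiness} is
$T_j=\max\{0,C_j-d_j\}$.

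\heading{Studied Problems.} All numbers in the following two problems are non-negative integers.

\computationproblem
{\wc, i.e., $1|r_j,p_j=p,\mathrm{pmtn}|\sum w_jC_j$}
{A length $p$, jobs with release dates and weights, and a bound $Y$.}
{Is there a preemptive schedule with $\sum w_jC_j\le Y$?}

\computationproblem
{\wt, i.e., $1|r_j,p_j=p|\sum w_jT_j$}
{A length $p$, jobs with release dates, due dates and weights, and a bound $Y$.}
{Is there a non-preemptive schedule with $\sum w_jT_j\le Y$?}

\subsection{Results and Outline}

Our main result is proved in Sections~\ref{sec:touch} and~\ref{sec:completion}.

\begin{theorem}\label{thm:completion}
\wc\ is \cNP-complete.
\end{theorem}

\noindent The reduction forces many jobs to be preempted just before they would finish. Their short
remainders later compete with jobs that have not started yet. The optimal order of these pieces is
the order of the endpoints of a prescribed unit interval representation, and each touching pair of
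intervals gives one free binary choice. The numbers in this reduction are exponentially large, so we
do not claim strong \cNP-hardness.

Setting all due dates to zero, we also settle the preemptive version of \wt.

\begin{corollary}
The problem $1|r_j,p_j=p,\mathrm{pmtn}|\sum w_jT_j$ is \cNP-hard.
\end{corollary}

Without preemption, zero due dates give a polynomially solvable problem~\cite{bap00}, so a different
reduction is needed. We describe it in Section~\ref{sec:tardiness}. It uses gaps with a single unit
of idle time, and pairs of jobs which carry information between distant gaps.

\begin{theorem}\label{thm:tardiness}
For every fixed $p\ge2$, \wt\ is strongly \cNP-complete.
\end{theorem}

\noindent For $p=1$, the problem asks for a cheapest assignment of jobs to unit time slots, which can
be found in polynomial time. So the complexity of \wt\ is determined for every $p$.

\section{Notation, Basic Tools and Structure}\label{sec:prelim}

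The value of the objective function is called the \emph{cost} of a schedule. The tools of this
section are standard, and we include short proofs for completeness.

\heading{Left-most Schedules.}
A non-preemptive schedule is \emph{left-most} if each job starts as early as its release date and
the preceding job allow. Shifting jobs to the left does not increase the cost. So some optimal
schedule is left-most, and its starting times are integers.

The preemptive analogue is the \emph{priority schedule} of an ordering $\sigma$ of the jobs. At each
moment, it runs the first job of $\sigma$ which is released and unfinished.

\begin{lemma}\label{lem:priority}
In a priority schedule, each completion time is a release date plus a multiple of $p$. If a schedule
$S$ completes the jobs in the order $\sigma$, then the priority schedule of $\sigma$ completes each
job no later than $S$.
\end{lemma}

\begin{proof}
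Let $J$ consist of a job $j$ and all jobs before it in $\sigma$. Let $[a,C_j]$ be the longest interval
ending at $C_j$ in which the priority schedule constantly runs jobs of $J$. No job of $J$ is waiting
just before $a$. So all jobs run in this interval are released at $a$ or later, one of them exactly
at $a$. They are all finished at $C_j$, since $j$ has the lowest priority in $J$. If there are $h$ of
them, then $C_j=a+hp$. The schedule $S$ cannot finish these $h$ jobs before $a+hp$, and it finishes
$j$ last among them.\qed
\end{proof}

In particular, an ordering of the jobs is a certificate, and both problems belong to \cNP.

\heading{Fixed Jobs and Pauses.}
A job is \emph{fixed} if it has to run during $[r_j,r_j+p]$. In the preemptive setting, it is
convenient to contract each fixed job to a point. An \emph{instance with pauses} has a finite set $Q$
of times called \emph{pauses}, all larger than every release date. Its data are rational, and times
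may be negative. Its schedules are the usual preemptive schedules, but their cost is
$$\sum_j w_j\Phi(C_j),\qquad\text{where}\qquad \Phi(t)=t+p\cdot|\{q\in Q: q<t\}|.$$
Note that $\Phi(t')-\Phi(t)\ge t'-t$ for $t'\ge t$. By Lemma~\ref{lem:priority}, some priority
schedule is optimal.

\begin{lemma}\label{lem:pauses}
Deciding whether an instance with pauses has a schedule of at most a given cost reduces in polynomial
time to \wc.
\end{lemma}

\begin{proof}
By translating and scaling, we make all data non-negative integers. This changes the cost by a known
increasing affine function. For each $q\in Q$, we add a job with the release date $\Phi(q)$. Its
weight $H$ is larger than the cost of one arbitrarily chosen schedule of the given instance.

The intervals $[\Phi(q),\Phi(q)+p]$ are disjoint, so all new jobs can run immediately. Delaying one
of them by at least one unit costs at least $H$. Hence they are fixed in an optimal priority
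schedule. Cutting their intervals out of the time axis turns a completion time $\Phi(t)$ into $t$,
and it does not move the original release dates. So the two optima differ exactly by
$H\sum_{q\in Q}(\Phi(q)+p)$.\qed
\end{proof}

\heading{Independent Sets.}
We reduce from deciding whether the independence number $\alpha(G)$ is at least a given integer. This
is \cNP-complete even for planar graphs~\cite{gjs}. We reserve $n$ and $m$ for the numbers of
vertices and edges of $G$. As in Barahona's hardness proof for planar spin glasses~\cite{barahona},
we express $\alpha(G)$ by a quadratic function. Orient the edges arbitrarily, let $\out(v)$ be the
out-degree of $v$, and for $z\in\{0,1\}^{V(G)}$ put
\begin{equation}\label{eq:f}
f(z)=\sum_{v\in V(G)}\bigl(1-\out(v)\bigr)z_v+\sum_{(u,v)\in E(G)}z_u(1-z_v).
\end{equation}

\begin{lemma}\label{lem:alpha}
The maximum of $f$ is $\alpha(G)$.
\end{lemma}

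\begin{proof}
We have $f(z)=\sum_vz_v-\sum_{(u,v)}z_uz_v$, which is the number of selected vertices minus the number
of edges they induce. For an independent set, this is its size. From any other set, we get an
independent set of size at least $f(z)$ by deleting one end of each induced edge.\qed
\end{proof}

\heading{Structure.}
Section~\ref{sec:touch} transfers the function $f$ of a planar graph to the touching pairs of a unit
interval representation. Section~\ref{sec:completion} turns this representation into an instance
with pauses. Section~\ref{sec:tardiness} is independent of both, and it encodes $f$ directly.

\section{Touching Pairs of Unit Intervals}\label{sec:touch}

A \emph{grid representation} consists of unit intervals $[\ell_i,\ell_i+1]$ whose left endpoints
$\ell_1<\dots<\ell_N$ are multiples of $1/K$. The positive integer $K$ and the integers $K\ell_i$ are
given in unary. If $\ell_i=\ell_b+1$, then $b$ and $i$ form a \emph{touching pair}. We then write
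$i=b^+$ and $b=i^-$, and we call $i$ \emph{touched}. Each touched interval $i$ has a variable
$e_i\in\{0,1\}$.

An interval $i<N$ is \emph{active} if both $i$ and $i+1$ are touched and $\ell_{i+1}<\ell_i+1$. Its
\emph{term} is
$$\pi_i(e)=e_i\,(1-e_{i+1})\,(1-e_{i^+}),$$
where the last factor is omitted if $i^+$ does not exist. The two or three factors involve distinct
variables.

\computationproblem
{\touch}
{A grid representation, an integer $\beta_i$ for each touched $i$, an integer $\gamma_i\ge0$ for each
active $i$, and an integer $\kappa$.}
{Is there an $e$ such that $F(e):=\sum\beta_ie_i+\sum\gamma_i\pi_i(e)\ge\kappa$?}

We need the following result of Rosenstiehl and Tarjan~\cite{rt} and of Tamassia and
Tollis~\cite{tt}.

\begin{lemma}[Visibility representations]\label{lem:visibility}
Every planar graph can be drawn in polynomial time as follows. The vertices are pairwise disjoint
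vertical segments. Each edge is a horizontal segment which joins the segments of its ends and meets
no other vertex segment. All coordinates are polynomially bounded positive integers.
\end{lemma}

\begin{proposition}\label{prop:touch}
\touch\ is \cNP-hard.
\end{proposition}

\begin{proof}
We draw a planar graph $G$ by Lemma~\ref{lem:visibility}, multiply all coordinates by four, and orient
the edges from left to right. Let $\{x_v\}\times[a_v,b_v]$ be the segment of $v$, and let
$K=\max_v x_v+4$. For each vertex $v$, we take the \emph{rectangle} of all integer points $(c,s)$ with
$$x_v\le c\le x_v+2\qquad\text{and}\qquad a_v-1\le s\le b_v.$$
The point in the column $c$ and the row $s$ gives the unit interval with the left endpoint $s+c/K$.
So the row is the integer part of the position, and the column is the point of the position cycle.

The intervals are ordered by rows, and within a row by columns. Two of them touch if and only if they
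are in the same column and in consecutive rows. Hence the touched points of the rectangle of $v$ are
those with $s\ge a_v$. We denote their variables by $e(c,s)$, and we put $z_v=e(x_v,a_v)$. The
objective function is the sum of three parts.
\begin{enumerate}
\item Each touched point $(c,s)$ in the first two columns of the rectangle of $v$ is active. Its term
has the factors $e(c,s)$ and $1-e(c+1,s)$, and also $1-e(c,s+1)$ if $s<b_v$. Let $d$ be the number of
these factors. We add
$$(n+m+1)\cdot\bigl(d\cdot(\text{the term})-(\text{the sum of its factors})\bigr).$$
This is zero if all factors are equal, and at most $-(n+m+1)$ otherwise.
\item Let an edge $(u,v)$ be drawn in the row $s$. Since $s$ is a multiple of four, a rectangle meets
this row if and only if its segment does. So the point $(x_u+2,s)$ is directly followed by $(x_v,s)$,
and it is active. We add its term.
\item We add $\sum_v(1-\out(v))z_v$.
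\end{enumerate}
Up to a known additive constant, this sum has the form required of $F$.

The last two parts contribute at most $m+n$, so the sum is negative unless the first part vanishes.
The first part vanishes if and only if the variables of each rectangle form a chessboard pattern:
$e(c,s)=z_v$ for even $c+s$, and $e(c,s)=1-z_v$ for odd $c+s$. Every $z$ extends to such an
assignment. The term of an edge $(u,v)$ then equals $z_u(1-z_v)$, because its third factor, if
present, is $z_u$. So the sum equals $f(z)$, and its maximum is $\alpha(G)$ by
Lemma~\ref{lem:alpha}.\qed
\end{proof}

\section{Weighted Completion Time with Preemption}\label{sec:completion}

In this section, we reduce \touch\ to \wc. First we build a \emph{coarse instance} which has one
optimal pattern of completion times for each assignment $e$. Then we perturb it into a \emph{fine
instance} which prefers the assignments with large $F(e)$.

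\subsection{The Coarse Instance}

Let a grid representation be given. We put
$$B=100N^2,\qquad p=B^K,\qquad r_i=-i(p-2),\qquad w_i=p^{\ell_N-\ell_i}.$$
For each $i=1,\dots,N$, we create two identical jobs, called \emph{twins}, with the release date
$r_i$ and the weight $w_i$. We also put $r_0=0$. The weights are integer powers of $B$ with
$w_i\ge Bw_{i+1}$ and $w_N=1$, and all numbers have polynomially many bits. For all $h$ and $k$,
\begin{equation}\label{eq:weights}
\begin{aligned}
\ell_h<\ell_k+1&\quad\Longrightarrow\quad w_k\le pw_h/B,\\
\ell_h=\ell_k+1&\quad\Longrightarrow\quad w_k=pw_h,\\
\ell_h>\ell_k+1&\quad\Longrightarrow\quad w_k\ge Bpw_h.
\end{aligned}
\end{equation}
In a schedule, the twin which completes first is the \emph{leader} $u_i$, and the other one is the
\emph{follower} $v_i$.

\heading{Canonical Orders.}
We associate $u_i$ with the left endpoint $\ell_i$, and $v_i$ with the right endpoint $\ell_i+1$. A
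\emph{canonical order} lists the jobs according to these endpoints from left to right. The only ties
are between $u_i$ and $v_{i^-}$ for touched $i$, and they may be broken arbitrarily. So canonical
orders correspond to assignments $e$, where $e_i=1$ means that $u_i$ precedes $v_{i^-}$.

The \emph{canonical schedule} of such an order runs each leader $u_i$ during $[r_i,r_{i-1}]$. At time
zero, each leader has two units left and each follower has $p$ units left. These pieces are then run
in the canonical order. By~(\ref{eq:weights}), this is essentially Smith's rule~\cite{smith} of
sorting by the ratio of weight to length.

A prefix of a canonical order consists of $u_1,\dots,u_i$ and $v_1,\dots,v_b$ for some $b\le i$. We
say that it has the \emph{type} $(i,b)$. Its last job completes at the time
\begin{equation}\label{eq:time}
bp+2i=r_i+(i+b)p.
\end{equation}

\heading{The Pauses.}
So far, it would be better to finish each leader right away instead of preempting it. We prevent this
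by pauses. The set $Q$ contains the time $bp+2i+1$ whenever some canonical order has a prefix of the
type $(i,b)$ ending with the leader $u_i$. There are at most $2N$ pauses, so $\Phi(C_j)\le4Np$ in
every canonical schedule.

For example, the left endpoints $0$, $\frac12$ and $1$ give the weights $p$, $\sqrt p$ and $1$. One
canonical order is $u_1,u_2,u_3,v_1,v_2,v_3$, with the completion times $2$, $4$, $6$, $p+6$, $2p+6$
and $3p+6$. In the other one, $v_1$ completes at $p+4$ and $u_3$ at $p+6$. The pauses are $3$, $5$,
$7$ and $p+7$.

Let $U_i(e)$ and $V_i(e)$ be the values $\Phi(C_{u_i})$ and $\Phi(C_{v_i})$ in the canonical schedule
of $e$.

\begin{lemma}\label{lem:canonical}
The following holds for canonical schedules.
\begin{enumerate}
\item[(a)] No pause lies between $bp$ and the completion time of $v_b$.
\item[(b)] Changing $e_i$ from $0$ to $1$ decreases $U_i$ by $2p$, increases $V_{i^-}$ by $2$, and
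keeps all other values $U_k$ and $V_k$.
\item[(c)] All canonical schedules have the same cost, which is an integer $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The job $v_b$ completes at $bp+2h$, where $u_h$ precedes $v_b$, so $\ell_h\le\ell_b+1$. Since
$2N+1<p$, each pause in $[bp,(b+1)p)$ has the form $bp+2k+1$, where $u_k$ follows $v_b$ in some
canonical order. Then $\ell_k\ge\ell_b+1$, so $k\ge h$.

(b) Let $b=i^-$. The change swaps two consecutive jobs, and the others are not affected. The
completion time of $v_b$ moves from $bp+2i-2$ to $bp+2i$, passing no pause by~(a). The completion
time of $u_i$ moves from $bp+2i$ to $(b-1)p+2i$, passing the pause $(b-1)p+2i+1$. It passes no other
pause, by~(a) and because no leader after $u_i$ can precede $v_b$.

(c) By~(b), the change of the cost is $2w_{i^-}-2pw_i$, which is zero by~(\ref{eq:weights}).\qed
\end{proof}

\subsection{Optimal Schedules of the Coarse Instance}

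The following proposition is the core of the reduction.

\begin{proposition}\label{prop:coarse}
Every optimal priority schedule $S$ of the coarse instance has the same completion times as some
canonical schedule. In particular, the optimal cost is $Z$.
\end{proposition}

\begin{proof}
The number $p$ and all release dates are even. So all completion times in $S$ are even by
Lemma~\ref{lem:priority}. We call a prefix of a canonical order \emph{correct} if each of its jobs
completes in $S$ at its canonical time~(\ref{eq:time}). The empty prefix is correct. We show that
each correct prefix which does not contain all jobs can be extended.

Consider a correct prefix of the type $(i,b)$, and let $t=bp+2i$. Its jobs are released at $r_i$ or
later, so by~(\ref{eq:time}) they occupy the whole interval $[r_i,t]$ in $S$. Let $S^*$ be the
canonical schedule which extends this prefix and breaks all remaining ties in favor of leaders. The
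jobs of the prefix cost the same in $S$ and in $S^*$. Hence the remaining jobs cost in $S$ at most as
much as in $S^*$.

If $i=N$, only followers remain, and none of them is run before $t$. The $h$th of them to complete
does so at $t+hp$ or later. Since their weights are distinct, the only cheapest possibility is that
they complete as in $S^*$. From now on, let $i<N$ and $w=w_{i+1}$.

\heading{Ideal Costs.}
We split the remaining jobs into three classes and give each job an \emph{ideal} completion time.
\begin{itemize}
\item The leader $u_{i+1}$ has the ideal time $t+2$. It cannot complete earlier in $S$, since before
$t$ it can use only the interval $[r_{i+1},r_i]$ of length $p-2$.
\item The followers $v_k$ with $b<k\le i+1$ have the ideal times $t+(k-b)p=kp+2i$. Those with
$k\le i$ are not run before $t$ in $S$. The job $v_{i+1}$ completes after its twin, and at the time
$t$ these two jobs together have more than $p$ units left. So the $h$th job of this class to complete
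does so at $t+hp$ or later. The cheapest way of assigning these times to the jobs is by decreasing
weights, which gives the ideal times.
\item The \emph{light} jobs, with indices larger than $i+1$, have the ideal time $-Np$. It precedes
all release dates.
\end{itemize}
The \emph{excess} of a class is its cost minus its cost at the ideal times. We have shown that each
class has a non-negative excess in $S$. The total excess in $S$ is at most the total excess in $S^*$.

\heading{Lower Bounds for $S$.} We need two more precise estimates.
\begin{enumerate}
\item[(A)] \emph{If $\ell_{i+1}\le\ell_{b+1}+1$ and $u_{i+1}$ does not complete at $t+2$, then its
excess is at least $pw$.} Indeed, $u_{i+1}$ can be the next job of a canonical order, so $t+3$ is a
pause. By parity, $u_{i+1}$ completes at $t+4$ or later.
\item[(B)] \emph{If $b<i$ and $v_{b+1}$ does not complete at $t+p$, then the excess of the second
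class is at least $2w_{b+1}$.} If $v_{b+1}$ completes first in its class, it is late by at least two
units, by parity. Otherwise, consider the cost of the times $t+p,t+2p,\dots$ assigned to the class in
its order of completion. Swapping $v_{b+1}$ with the first job lowers this cost by at least
$(w_{b+1}-w_{b+2})p\ge2w_{b+1}$, and the result is still at least the ideal cost.
\end{enumerate}

\heading{Upper Bounds for $S^*$.}
The light jobs have total weight at most $4w/B$. So their excess is at most $5Np\cdot4w/B$.

Next, consider a follower $v_k$ of the second class. It is late by two units for each leader $u_h$
with $h>i$ that precedes it. By Lemma~\ref{lem:canonical}(a), this delay passes no pause. So each
such pair $(h,k)$ contributes exactly $2w_k$, and it satisfies $\ell_h\le\ell_k+1$. We call the pair
\emph{exceptional} if $h=i+1$ and $\ell_{i+1}=\ell_k+1$. By~(\ref{eq:weights}), an exceptional pair
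contributes $2pw$, and every other pair at most $2pw/B$. There is at most one exceptional pair.

Altogether, the light jobs and the non-exceptional pairs contribute at most
$$(20N+2N^2)\,pw/B<pw.$$

\heading{Extending the Prefix.} There are three cases.
\begin{itemize}
\item Let $\ell_{i+1}<\ell_{b+1}+1$, which includes the case $b=i$. Then $u_{i+1}$ is the next job in
$S^*$ and has excess zero, and there is no exceptional pair. The total excess is less than $pw$.
By~(A), $u_{i+1}$ completes at $t+2$ in $S$, and it extends the prefix.
\item Let $\ell_{i+1}=\ell_{b+1}+1$. Again $u_{i+1}$ has excess zero in $S^*$, so the total excess is
less than $3pw=pw+2w_{b+1}$. By~(A) and~(B), in $S$ the job $u_{i+1}$ completes at $t+2$ or the job
$v_{b+1}$ completes at $t+p$. Since these two jobs are tied, either of them extends the prefix.
\item Let $\ell_{i+1}>\ell_{b+1}+1$. The excess of $u_{i+1}$ in $S^*$ is at most $4Npw$. So the total
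excess is less than $(4N+3)pw<2Bpw\le2w_{b+1}$. By~(B), $v_{b+1}$ completes at $t+p$ in $S$, and it
extends the prefix.
\end{itemize}
Therefore some entire canonical order is correct.\qed
\end{proof}

\subsection{The Fine Instance}

Now we make the twins slightly different, keeping $p$ and the pauses. The $i$th pair is replaced by
two jobs $x_i$ and $y_i$:
\begin{center}
\begin{tabular}{c|ll}
job&release date&weight\\\hline
$x_i$&$r_i$&$w_i+\lambda\eta_i$\\
$y_i$&$r_i+\lambda\varepsilon_i$&$w_i+\lambda(\eta_i+\Delta_i)$
\end{tabular}
\end{center}
The rational parameters $\eta_i$ and $\varepsilon_i,\Delta_i\ge0$ are chosen below. We require that
$\varepsilon_i=\Delta_i=0$ unless $i$ is active. Choosing $y_i$ as the leader finishes the heavier
twin sooner, but its later release delays some other jobs.

Let $X\ge1$ be an integer bounding all $\varepsilon_i$, $|\eta_i|$ and $|\eta_i+\Delta_i|$, and let
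$W=2\sum_iw_i$. We put
\begin{equation}\label{eq:lambda}
\lambda=\frac{1}{X^2\,(W+17N^2p)}.
\end{equation}
Then all weights stay positive, and each release date moves by less than one.

For the canonical order of $e$, let $M_i(e)$ be the total coarse weight of $u_i$ and of the followers
between $u_i$ and $u_{i+1}$. For $i=N$, we take all followers after $u_N$. Omitting the argument $e$
on the right, we define
\begin{equation}\label{eq:psi}
\Psi(e)=\sum_{i=1}^N\Bigl(\eta_i(U_i+V_i)+
\min\bigl\{\Delta_iV_i,\ \Delta_iU_i+\varepsilon_iM_i\bigr\}\Bigr).
\end{equation}

\begin{lemma}\label{lem:fine}
The optimal cost of the fine instance differs from $Z+\lambda\min_e\Psi(e)$ by less than $\lambda/2$.
\end{lemma}

\begin{proof}
First, we fix a canonical order and choose the leader of each pair. We find the best schedule which
completes the jobs in this order. Let $r_i+\delta_i$ be the release date of the leader $u_i$, so
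$\delta_i$ is $0$ or $\lambda\varepsilon_i$, and let $\delta_0=0$.

All jobs of a prefix of the type $(i,b)$ are released at $r_i+\delta_i$ or later. This is clear if
$\delta_i=0$. Otherwise $i$ is active, so $u_{i+1}$ precedes $v_i$, and $v_i$ is not in the prefix.
Hence the last job of the prefix cannot complete before
\begin{equation}\label{eq:finetime}
bp+2i+\delta_i.
\end{equation}
All these bounds are attained at once. We run each $u_i$ during
$[r_i+\delta_i,r_{i-1}+\delta_{i-1}]$, which leaves $2+\delta_i-\delta_{i-1}>0$ units, and from time
zero we follow the canonical order.

The pauses are odd and $\delta_i<1$, so the shift by $\delta_i$ in~(\ref{eq:finetime}) increases
$\Phi$ exactly by $\delta_i$. The jobs shifted by $\delta_i$ are those counted in $M_i$. We expand the
cost in powers of $\lambda$. The constant term is $Z$. To the coefficient of $\lambda$, the $i$th
pair contributes $\eta_i(U_i+V_i)$, and in addition $\Delta_iV_i$ if $x_i$ leads, or
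$\Delta_iU_i+\varepsilon_iM_i$ if $y_i$ leads. The quadratic term has absolute value at most
$2NX^2\lambda^2<\lambda/2$. The leaders are chosen independently, so the least coefficient of
$\lambda$ for the order $e$ is $\Psi(e)$.

It remains to show that an optimal priority schedule $S'$ of the fine instance completes the jobs in
a canonical order. In $S'$ and in the schedules above, all completion times lie in $[-Np,2Np]$, so
$|\Phi(C_j)|\le4Np$. Switching between the fine and the coarse weights thus changes their costs by at
most $8N^2pX\lambda$. Under the coarse weights, the schedules above cost at most $Z+WX\lambda$. Hence
$S'$, which is also a schedule of the coarse instance, has coarse cost at most
$$Z+(W+16N^2p)X\lambda<Z+1.$$

Let $S$ be the priority schedule of the coarse instance for the completion order of $S'$. By
Lemma~\ref{lem:priority}, it completes each job no later than $S'$. Its cost is an integer less than
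$Z+1$. So by Proposition~\ref{prop:coarse}, it has cost $Z$ and canonical completion times. All coarse
weights are at least one, so each job completes in $S'$ less than one unit later than in $S$. Since
canonical completion times differ by at least two, $S'$ has the same completion order as $S$.\qed
\end{proof}

\heading{Choosing the Parameters.}
The minimum in~(\ref{eq:psi}) is the only non-linear part of $\Psi$. We use it to produce the terms
$\pi_i$.

\begin{lemma}\label{lem:parameters}
For each instance of \touch, we can compute in polynomial time parameters $\eta_i$, $\varepsilon_i$,
$\Delta_i$ and a number $A$ such that $\Psi(e)=A-F(e)$ for every $e$.
\end{lemma}

\begin{proof}
Let $D_i=V_i-U_i$, and note that $D_i\ge p$. By Lemma~\ref{lem:canonical}(b), the functions $U_i$ and
$V_i$ are affine in $e$. By the same lemma and the definition of $M_i$,
\begin{equation}\label{eq:affine}
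D_i(e)=D_i(0)+2p\,e_i+2e_{i^+},\qquad
M_i(e)=M_i(0)+w_{i^-}\,e_i-w_{(i+1)^-}\,e_{i+1},
\end{equation}
where summands with non-existent variables are omitted.

Let $i$ be active. The positive ratio $M_i/D_i$ depends only on the variables of $\pi_i$.
By~(\ref{eq:affine}), it is strictly decreasing in $e_{i+1}$ and in $e_{i^+}$. We claim that it is
strictly increasing in $e_i$. For $e_i=0$, we have
$$M_i\le w_i+\sum_{k>i^-}w_k\le3w_{i^-}/B.$$
So changing $e_i$ to one multiplies $M_i$ by more than three, while it multiplies $D_i$ by at most
three. It follows that the ratio attains its maximum exactly when $\pi_i(e)=1$.

The ratio takes at most eight values, and we denote the second largest one by $\rho_i$. If
$\pi_i(e)=0$, then $M_i-\rho_iD_i\le0$. If $\pi_i(e)=1$, then $M_i-\rho_iD_i$ equals a constant
$s_i>0$. We put $\varepsilon_i=\gamma_i/s_i$ and $\Delta_i=\rho_i\varepsilon_i$. Then
$\max\{0,\varepsilon_iM_i-\Delta_iD_i\}=\gamma_i\pi_i(e)$, and therefore
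$$\min\bigl\{\Delta_iV_i,\ \Delta_iU_i+\varepsilon_iM_i\bigr\}
=\Delta_iU_i+\varepsilon_iM_i-\gamma_i\pi_i(e).$$

So $\Psi(e)+\sum\gamma_i\pi_i(e)$ is an affine function of $e$. By Lemma~\ref{lem:canonical}(b), its
coefficient of $e_i$ is $2\eta_{i^-}-2p\eta_i+c_i$, where $c_i$ is a known number independent of
$\eta_1,\dots,\eta_N$. We choose these parameters from left to right. If $i$ is not touched, we put
$\eta_i=0$. Otherwise $i^-<i$, and we put
$$\eta_i=(2\eta_{i^-}+c_i+\beta_i)/(2p),$$
which makes the coefficient equal to $-\beta_i$. Finally, $A=\Psi(0)$. All these numbers have
polynomially many bits.\qed
\end{proof}

We can now prove that \wc\ is \cNP-complete.

\begin{proof}[Theorem~\ref{thm:completion}]
Membership in \cNP\ was noted in Section~\ref{sec:prelim}. Given an instance of \touch, we construct
the fine instance with the parameters of Lemma~\ref{lem:parameters}. By Lemma~\ref{lem:fine}, its
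optimal cost differs from $Z+\lambda(A-\max_eF(e))$ by less than $\lambda/2$. The values of $F$ are
integers. So $\max_eF(e)\ge\kappa$ if and only if there is a schedule of cost at most
$$Z+\lambda\bigl(A-\kappa+\tfrac12\bigr).$$
The theorem follows from Proposition~\ref{prop:touch} and Lemma~\ref{lem:pauses}.\qed
\end{proof}

\section{Weighted Tardiness without Preemption}\label{sec:tardiness}

Let $p\ge2$ be fixed, and let $G$ be an arbitrarily oriented graph with $m\ge1$ edges. We construct an
instance of \wt\ whose optimal cost is a known constant minus $\alpha(G)$.

\subsection{The Construction}

\heading{Gaps.}
We divide the time axis by jobs which are meant to be fixed. Each of them has $d_j=r_j+p$ and a large
weight specified below. Starting from time zero, there are three parts.
\begin{enumerate}
\item For each edge, there is an \emph{edge gap} of length $3p+1$ followed by one fixed job. This
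part ends at a time $E$.
\item Then there is a \emph{wall} of consecutive fixed jobs, which ends at a time $D$.
\item For each vertex $v$, there is a \emph{vertex gap} of length $(\deg(v)+2)p+1$ followed by one
fixed job. The gap starts at a time $a_v$. This part has length $L=(2m+3n)p+n$.
\end{enumerate}

The $k$th edge gap has three \emph{slots} $s=3k-2,3k-1,3k$. Their times $\tau_s$ are the start of the
gap plus $0$, $p$ and $2p$, respectively. The slot $3k-2$ stands for the tail of the $k$th edge, and
the slot $3k-1$ for its head. We call these $2m$ slots \emph{ends}. The ends $s$ at a vertex $v$ get
distinct \emph{target times} $\theta_s$ from
$$a_v+3p,\quad a_v+4p,\quad\dots,\quad a_v+(\deg(v)+2)p.$$
We put $\theta^*_s=\theta_s$ for tails, and $\theta^*_s=\theta_s+1$ for heads.

\heading{Edge Jobs.}
Each edge job has an \emph{index}, which is a slot. For the $k$th edge, there is a job $o_k$ of index
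$3k$ with the release date $\tau_{3k}$, the due date $\tau_{3k}+p$, and weight one.

For each end $s$, there are two jobs $x_s$ and $y_s$ of index $s$, released at $\tau_s$ and
$\tau_s+1$, respectively. The jobs $y_s$ get the weights $6m,6m-3,\dots,3$ in the order of increasing
target times. The weight of $x_s$ is smaller by one if $s$ is a tail, and larger by one if $s$ is a
head. So if $\theta_s<\theta_{s'}$, both jobs of $s$ are heavier than both jobs of $s'$.

Let $P_s$ be the least integer which is at least $s\Omega$ and divisible by the weights of both $x_s$
and $y_s$, where $\Omega$ is specified below. A job $j\in\{x_s,y_s\}$ gets the due date
$\theta^*_s-P_s/w_j$. When it is tardy, its cost is
\begin{equation}\label{eq:tardy}
P_s+w_j(C_j-\theta^*_s).
\end{equation}
For a head, the job $x_s$ is released earlier, is due later, and is heavier than $y_s$. Van den Akker
et al.~\cite{adh} identified such pairs as the obstacle to their linear programming approach. Pairs of
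jobs of which only one can be run early also carry information in the reduction of Elffers and de
Weerdt~\cite{ew}.

\heading{Vertex Jobs.}
For each vertex $v$, there are jobs $g_v$ and $h_v$, released at $a_v$ and $a_v+1$, respectively.
Their due dates equal their release dates. The weight of $g_v$ is $\nu=6m+2$. The weight $\mu_v$ of
$h_v$ is defined by
\begin{equation}\label{eq:mu}
(p-1)\mu_v=(p+1)\nu+Y_v+1-\out(v),
\end{equation}
where $Y_v\ge\out(v)$ is the total weight of the jobs $y_s$ for the ends $s$ at $v$. So $h_v$ is
heavier than $g_v$, which is heavier than all edge jobs. We allow $\mu_v$ to be fractional, and we
multiply all weights by $p-1$ at the very end.

\heading{Large Numbers.}
Let $W=\lceil\max_v\mu_v\rceil$, and let $I$ be the sum of all ends $s$. We put
$$\Gamma=(5m+2n)\,W\,(L+W)\qquad\text{and}\qquad\Omega=2\Gamma+1.$$
The wall consists of $(3m+1)\Omega$ jobs, and each fixed job has the weight $I\Omega+\Gamma+1$. We
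have $WL\le P_s\le(3m+1)\Omega\le D-E$ and $D\le\theta^*_s\le D+L$. So the due dates of $x_s$ and $y_s$
lie in $[E,D]$. These jobs cost nothing before the wall, and they cost~(\ref{eq:tardy}) after it. The
number of jobs and all numbers are polynomial in $n$ and $m$.

\subsection{Optimal Schedules}

In the \emph{basic schedule}, the fixed jobs and all jobs $x_s$ and $o_k$ start at their release
dates. Each vertex gap starts with $g_v$ and $h_v$, without idle time, and each $y_s$ completes at
$\theta_s$. Since $P_s\le s\Omega+W^2$, the cost $Z$ of this schedule is at most $I\Omega+\Gamma$.

Let $S$ be an optimal left-most schedule. Delaying a fixed job by one unit costs more than $Z$. So
these jobs are indeed fixed in $S$.

\begin{lemma}\label{lem:edgegaps}
In $S$, each edge gap contains exactly one job of each of its three indices. The job of index $s$
starts at $\tau_s$ or $\tau_s+1$.
\end{lemma}

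\begin{proof}
Only edge jobs can run in the edge gaps. To such a job starting at a time $t$, we assign the last
slot $s$ with $\tau_s\le t$. Distinct jobs get distinct slots. By the release dates, the index of each
job is at most its slot.

The indices of all edge jobs sum to $(1+2+\dots+3m)+I$. So the indices of those run after the wall
sum to at least $I$. Equality holds if and only if each slot is assigned to a job of the same index.

A job of index $s$ run after the wall costs at least $s\Omega-WL$. This follows from~(\ref{eq:tardy})
for $x_s$ and $y_s$, and from the length of the wall for $o_k$. If the sum were at least $I+1$, the
cost of $S$ would be at least $(I+1)\Omega-\Gamma>I\Omega+\Gamma\ge Z$. So equality holds. The claim
about the starting times follows, because each edge gap then has just one idle unit.\qed
\end{proof}

Thus exactly one job of each end $s$ is run after the wall. We call it the \emph{late job} of $s$.

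\begin{lemma}\label{lem:vertexgaps}
In $S$, the gap of each vertex $v$ is in one of the following two states $z_v\in\{0,1\}$.
\begin{itemize}
\item For $z_v=0$, the job $g_v$ starts at $a_v$, and $h_v$ directly follows it.
\item For $z_v=1$, the job $h_v$ starts at $a_v+1$, and $g_v$ directly follows it.
\end{itemize}
In both states, the late job of each end $s$ at $v$ completes at $\theta_s+z_v$.
\end{lemma}

\begin{proof}
After the wall, the cost of each non-fixed job grows linearly with its completion time, at a rate
equal to its weight. So it is an improvement to move a job earlier, or to swap it with an earlier and
lighter job, whenever the release dates permit.

We proceed from left to right, and assume that the statement holds for the gaps before the gap of
$v$. The jobs available for this gap are $h_v$, $g_v$, the late jobs of the ends at $v$, and the late
jobs of the ends at later vertices. In this list, with the late jobs sorted by target times, the
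weights strictly decrease. All these jobs except $h_v$ are released by the time $a_v$.

Since $S$ is left-most, the jobs in the gap run without a break from $a_v+1$ if $h_v$ is first, and
from $a_v$ otherwise. If there were fewer than $\deg(v)+2$ of them, the last $p$ units of the gap
would be free, and we could move a later job there. So the gap is full. The job $h_v$ is first or
second in it, since otherwise we could swap $h_v$ with the second job. The other available jobs can
be swapped freely. So the heaviest of them take the other positions, in the order of decreasing
weights.\qed
\end{proof}

It remains to compare the costs of the possible choices.

\begin{proof}[Theorem~\ref{thm:tardiness}]
By Lemmas~\ref{lem:edgegaps} and~\ref{lem:vertexgaps}, it suffices to consider the schedules described
there. We start from the basic schedule, in which all states are zero and all late jobs are $y_s$.
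By~(\ref{eq:mu}), switching the gap of $v$ to the state one changes the cost by
$$(p+1)\nu-(p-1)\mu_v+Y_v=-\bigl(1-\out(v)\bigr).$$

Now we fix the states $z$ and optimize each edge gap separately. Let $(u,v)$ be the $k$th edge. If
$o_k$ starts at $\tau_{3k}$, then each job of this gap starts at the time of its slot. The jobs $y_s$
are not yet released at these times, so they stay the late jobs and the cost is unchanged.

Otherwise $o_k$ costs one. Then all three jobs of the gap can start one unit later, and for each of
the two ends we may exchange $x_s$ with $y_s$. By~(\ref{eq:tardy}), this saves $z_u$ for the tail and
$1-z_v$ for the head. So the best total saving for this edge is
$$\max\{0,\ z_u+(1-z_v)-1\}=z_u(1-z_v).$$

The least cost for the states $z$ is therefore $Z-f(z)$, with $f$ defined in~(\ref{eq:f}). By
Lemma~\ref{lem:alpha}, the optimal cost is $Z-\alpha(G)$. The number $Z$ can be computed in polynomial
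time, and all data are polynomially bounded. So \wt\ is strongly \cNP-hard, and it belongs to \cNP\ by
Section~\ref{sec:prelim}.\qed
\end{proof}

\section{Conclusions}

\heading{The Effect of Preemption.}
For equal-length jobs with release dates, the total weighted completion time can be minimized in
polynomial time without preemption~\cite{bap00}. By Theorem~\ref{thm:completion}, allowing preemption
makes the problem hard. In our reduction, preemption creates pieces of a second length, and the ratio
of the two lengths determines the unit of the interval representation.

\heading{Open Problems.}
The reduction for Theorem~\ref{thm:completion} uses both exponentially large weights and an
exponentially large length $p$. This leaves two questions.

\begin{problem}
Is \wc\ strongly \cNP-hard?
\end{problem}

\begin{problem}
Can \wc\ be solved in polynomial time for every fixed $p$?
\end{problem}

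\end{document}
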